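\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{dsfont,enumerate,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Efficiency bounds for testing a mean under bounded variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best asymptotic performance of tests for a mean that are valid in finite samples under only a bound $\sigma^2$ on the conditional variance. For data with variance $s^2<\sigma^2$, the limits of e-variables are exactly the nonnegative functionals of Brownian motion in the unit ball of $L^q$, where $q=(1+\sigma^2/s^2)/2$. Assuming unimodality multiplies $q-1$ by $3/4$, and assuming symmetry gives $q=1$. As consequences we obtain the exact power envelope, and we show that the best confidence intervals around the sample mean and the best sequential boundaries are the Gaussian ones with $\alpha$ replaced by $\alpha^q$. Explicit e-processes approach the power and interval bounds without knowledge of $s$. For independent data we find a different, strictly smaller optimal width. Finally, we construct a confidence sequence that attains the law of the iterated logarithm with the true variance. \vspace{2ex}
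\end{abstract}

\section{Introduction}

Inference on a mean needs some control of the tails, since otherwise no useful test exists; see \citet{BS56}. An upper bound on the variance is among the weakest assumptions in common use. Following \citet{C12}, many procedures have been designed to be valid at every sample size under this assumption alone. It is natural to ask how good such a procedure can be, and how much it must lose to the t-test, which is valid only in the limit.

Suppose that a tester observes $X_1,X_2,\dots$ and wishes to test
\begin{equation}\label{eq:intro}
\E[X_i|\cF_{i-1}]=\mu \mbox{~~and~~}\var(X_i|\cF_{i-1})\le\sigma^2\mbox{~~for each $i$},
\end{equation}
or the version with conditional mean at most $\mu$. Here $\cF_i$ is generated by $X_1,\dots,X_i$. The tester may also know that the conditional distributions are symmetric, unimodal, or both. These four hypotheses were studied by \citet{FJW}, who found precise e-variables for one data point and combined them by betting. We consider all valid procedures based on $n$ data points, and we identify the best ones for large $n$.

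The answer depends on one number. If the data have variance $s^2\le\sigma^2$, let
\begin{equation}\label{eq:q}
q=1+\frac\kappa2\left(\frac{\sigma^2}{s^2}-1\right),
\end{equation}
where $\kappa=1$ without shape information, $\kappa=3/4$ under unimodality, and $\kappa=0$ under symmetry. Section \ref{sec:setting} describes the setting, and Section \ref{sec:limit} contains our main result, Theorem \ref{th:main}. In the classical limit experiment for a mean, one observes a Brownian motion with unknown drift, and an e-variable is a nonnegative functional with $L^1$ norm at most one. Theorem \ref{th:main} shows that requiring validity under \eqref{eq:intro} replaces the $L^1$ norm by the $L^q$ norm, and imposes no other restriction.

Section \ref{sec:tests} uses this to solve several optimality problems. A level-$\alpha$ sequential test can follow a Brownian boundary if its crossing probability is below $\alpha^q$, and cannot if it is above. The power envelope is explicit. With $z(p)$ denoting the upper $p$-quantile of $\mathrm N(0,1)$, the best confidence interval around the sample mean is, to first order,
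\begin{equation}\label{eq:introCI}
\bar X_n\pm z(\alpha^q/2)\,s/\sqrt n.
\end{equation}
If validity is required only for independent data, we again find the exact constant. It is strictly smaller than that in \eqref{eq:introCI} when $s<\sigma$. At $\alpha=0.05$ it equals the Gaussian constant $1.96$ precisely when $\sigma^2/s^2$ is at most about $1.44$. On the scale of the iterated logarithm the loss disappears altogether.

The closest work is that of \citet{RM26}, which builds on \citet{MR26} for bounded data. Given a known bound on a conditional moment of order $p>2$, they construct valid intervals with the Gaussian radius $z(\alpha/2)s/\sqrt n$, and confidence sequences with radius $s\sqrt{2\log\log n/n}$. We settle the remaining case $p=2$: the first conclusion fails, by exactly the amount in \eqref{eq:introCI}, while the second remains true. For $p=2$, the procedures of \citet{C12} and \citet{WR23} have widths proportional to $\sigma$. Sharp constants were known when the error probability tends to zero; see \citet{LV22}, \citet{PZ26} and \citet{AJK21}. \citet{HMN26} find the order of the length of adaptive intervals for heavy-tailed data, and \citet{Cl26} characterizes e-processes under conditional moment constraints. To our knowledge, neither the $L^q$ characterization nor the resulting constants at a fixed level have appeared before.

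Several of our tools are borrowed. Betting on a Gaussian conditional expectation underlies the game-theoretic central limit theorem of \citet{SV19}, and it was used for efficient inference by \citet{MR26}. Our Lemma \ref{lem:ito} is a quantitative form of the pathwise It\^o formula of \citet{F81}. Hiding mass far in a tail is the device of \citet{BS56}. A power transform similar to ours linearizes a problem of portfolio choice in \citet{Z01}, and the view of a randomized test as a bounded e-variable is developed by \citet{K24}.

Section \ref{sec:num} compares the constants numerically, and Section \ref{sec:disc} concludes. All proofs are in Section \ref{sec:proofs}.

\section{General setting}\label{sec:setting}

\subsection{Hypotheses to test}

Write $[n]=\{1,\dots,n\}$. For $\mu\in\R$ and $\sigma>0$, let
$$
H(\mu,\sigma)=\left\{Q:\E^Q[X_i|\cF_{i-1}]=\mu\mbox{ and }\var^Q(X_i|\cF_{i-1})\le\sigma^2\mbox{ for }i\in[n]\right\}.
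$$
The subsets $H_{\rm S}(\mu,\sigma)$, $H_{\rm U}(\mu,\sigma)$ and $H_{\rm US}(\mu,\sigma)$ require each conditional distribution to be symmetric about its mean, unimodal, or both. A distribution is unimodal if it has an increasing density to the left of some point and a decreasing density to the right, with an atom allowed at that point. Monotonicity is always meant in the weak sense.

The symbol $\cH$ stands for any one of $H$, $H_{\rm U}$, $H_{\rm S}$ and $H_{\rm US}$, with $\kappa=1$, $3/4$, $0$ and $0$, respectively. We write $\cH^\le(\mu,\sigma)$ for the larger hypothesis in which the conditional means are at most $\mu$. This one-sided form is the main formulation of \citet{FJW}.

\subsection{Tests, e-variables and local alternatives}

Fix $\alpha\in(0,1)$. An \emph{e-variable} is a $[0,\infty]$-valued function of the data with expectation at most $1$ under every null probability. A \emph{level-$\alpha$ test} is a $[0,1]$-valued function $\varphi$ of the data, the probability of rejecting, such that $\varphi/\alpha$ is an e-variable. A \emph{test supermartingale} is a nonnegative process that starts from at most $1$ and is a supermartingale under every null probability. It is an e-process, and by the inequality of \citet{V39} it reaches $1/\alpha$ with null probability at most $\alpha$. A confidence interval is \emph{valid for $\cH$} if, for each $m\in\R$, it contains $m$ with probability at least $1-\alpha$ under every element of $\cH(m,\sigma)$. All these requirements hold at the given $n$, without approximation.

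Performance is measured at iid data. Let $P$ be a distribution with mean $0$ and variance $1$, let $s\in(0,\sigma]$, and put $\rho=\sigma^2/s^2$. Denote by $P_{n,\theta}$ the law of
$$
X_i=\mu+s(\epsilon_i+\theta/\sqrt n),\quad i\in[n],\qquad \epsilon_1,\epsilon_2,\dots\mbox{ iid from }P.
$$
Let $W_n\in C[0,1]$ be the linear interpolation of $k/n\mapsto\sum_{i\le k}(X_i-\mu)/(s\sqrt n)$. By Donsker's theorem, its law under $P_{n,\theta}$ converges to the law $\W_\theta$ of Brownian motion with drift $\theta$. The density of $\W_\theta$ with respect to $\W_0$ is $L_\theta(w)=\exp(\theta w(1)-\theta^2/2)$. We write $\E_\theta$ for expectation under $\W_\theta$, $\|\cdot\|_q$ for the norm of $L^q(\W_0)$, and $(\mathcal G_t)$ for the Brownian filtration. Weak convergence is denoted by $\Rightarrow$, and $Z$ is a standard normal variable with distribution function $\Phi$.

Our constructions work for every $(P,s)$. For the impossibility statements we call $(P,s)$ \emph{regular} for $\cH$ in each of the following cases:
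\begin{enumerate}[(a)]
\item $\cH=H$, $s<\sigma$, and $P$ is arbitrary;
\item $\cH=H_{\rm U}$, $s<\sigma$, and $P$ has a log-concave density;
\item $\cH$ is any of the four hypotheses, $s\le\sigma$, and $P=\mathrm N(0,1)$.
\end{enumerate}

\section{Best e-variables for many data points}\label{sec:limit}

\subsection{Bets on one data point}

We need one family of e-variables for each hypothesis, indexed by a bet $a\in\R$. Unimodality also calls for a small parameter $\eta\in(0,1/2)$. Put $\kappa_\eta=(3+\eta)/4$ for $H_{\rm U}$ and $\kappa_\eta=\kappa$ otherwise, and let $q_\eta=1+\kappa_\eta(\rho-1)/2$. With $y=ax$, define
$$
e_a(x)=\begin{cases}
\dfrac{(1+y/2)_+^2}{1+a^2\sigma^2/4}&\mbox{for }H,\\[2ex]
\dfrac{1+y+\kappa_\eta y^2/4}{1+\kappa_\eta a^2\sigma^2/4}\,\id_{\{y\ge-\eta/48\}}&\mbox{for }H_{\rm U},\\[2ex]
1+\max\{-1,\min\{y,1\}\}&\mbox{for }H_{\rm S}\mbox{ and }H_{\rm US}.
\end{cases}
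$$
For $H_{\rm U}$ this formula is used when $\sqrt3|a|\sigma\le\eta/48$, and we set $e_a=1$ otherwise.

\begin{proposition}\label{prop:one}
For one data point $X$, the variable $e_a(X-\mu)$ is an e-variable for $\cH(\mu,\sigma)$. If $a\ge0$, it is also an e-variable for $\cH^\le(\mu,\sigma)$.
\end{proposition}

For $H$, letting $a\to\infty$ gives the e-variable $(X-\mu)_+^2/\sigma^2$ of \citet{FJW}. Local alternatives call for bets of order $n^{-1/2}$, at the other end of the family. For small $|ax|$ and $|a|\sigma$, all three cases satisfy
\begin{equation}\label{eq:expand}
\log e_a(x)=ax-\frac{a^2x^2}2+\frac{\kappa_\eta a^2(x^2-\sigma^2)}4+O(|ax|^3+a^4\sigma^4).
\end{equation}

\subsection{Two technical lemmas}

Let $\cC$ be the class of functionals $f(w)=g(w(t_1),\dots,w(t_d))$, where $0=t_0<t_1<\dots<t_d=1$, $\inf g>0$, and $g$ is smooth and bounded, with bounded derivatives up to order four. For $f\in\cC$, the martingale $N_t=\E_0[f|\mathcal G_t]$ is defined for every path by a Gaussian integral:
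$$
N_t(w)=G_j\big(w(t_1),\dots,w(t_{j-1});\,t,w(t)\big),\qquad t\in[t_{j-1},t_j].
$$
For $t\in[t_{j-1},t_j)$, let $h(t,w)$ be the derivative of $\log G_j$ in its last argument. This function is bounded.

For $x\in\R^n$, let $w$ interpolate $k/n\mapsto x_1+\dots+x_k$ linearly, and put $h_i=h((i-1)/n,w)$. Then $h_i$ depends only on $x_1,\dots,x_{i-1}$. We measure how far $x$ is from looking Brownian by
$$
\Delta(x)=\min_{\ell\in[n]}\bigg\{\ell\max_{k\in[n]}\bigg|\sum_{i\le k}x_i^2-\frac kn\bigg|+\max_{|t-t'|\le1/\ell}|w(t)-w(t')|+\frac1\ell\bigg\}.
$$

\begin{lemma}\label{lem:ito}
\begin{enumerate}[(i)]
\item For $f\in\cC$ there is $C$ such that, whenever $\Delta(x)\le1$ and $k\in[n]$,
$$
\bigg|\sum_{i\le k}h_i^2\Big(x_i^2-\frac1n\Big)\bigg|+\bigg|\log\frac{N_{k/n}(w)}{N_0}-\sum_{i\le k}\Big(h_ix_i-\frac{h_i^2}{2n}\Big)\bigg|\le C\Delta(x).
$$
The constant depends only on $d$, $\inf g$, and the bounds on $g$ and its derivatives.
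\item Let $K<\infty$ and $\delta_n\to0$. For $x_i=\lambda\epsilon_i/\sqrt n+\theta/n$, the supremum of $\Delta(x)$ over $|\theta|\le K$ and $|\lambda-1|\le\delta_n$ tends to $0$ in probability.
\end{enumerate}
\end{lemma}

The second lemma shows that betting can reproduce a root of $N$.

\begin{lemma}\label{lem:bet}
Let $f\in\cC$ with $\E_0[f]\le1$, let $x_i=(X_i-\mu)/(s\sqrt n)$, and define
\begin{equation}\label{eq:M}
M_k=N_0^{1/q_\eta}\prod_{i\le k}e_{a_i}(X_i-\mu),\qquad a_i=\frac{h_i}{q_\eta s\sqrt n}.
\end{equation}
Then $M$ is a test supermartingale for $\cH(\mu,\sigma)$, and also for $\cH^\le(\mu,\sigma)$ if $h\ge0$. There is $C$ such that
$$
\max_{k\in[n]}\big|q_\eta\log M_k-\log N_{k/n}(W_n)\big|\le C\Delta(x)\quad\mbox{whenever }\Delta(x)\le1/C.
$$
The constant depends only on $\eta$, an upper bound on $\rho$, and the quantities listed in Lemma \ref{lem:ito}(i).
\end{lemma}

\subsection{Main result}

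Processes indexed by $k=0,\dots,n$ are regarded as elements of $C[0,1]$ by linear interpolation. Recall $q$ from \eqref{eq:q}.

\begin{theorem}\label{th:main}
\begin{enumerate}[(i)]
\item Let $(P,s)$ be regular for $\cH$, and let $\theta\in\R$. Let $E_n$ be e-variables for $\cH(\mu,\sigma)$. If $(W_n,E_n)\Rightarrow(W,E)$ under $P_{n,\theta}$ along a subsequence, then $F(w)=\E[E|W=w]$ satisfies $\|F\|_q\le1$.
\item Let $(P,s)$ be arbitrary, and let $F\ge0$ be measurable with $\|F\|_q\le1$. There are test supermartingales $M^{(n)}$ for $\cH(\mu,\sigma)$ such that, under $P_{n,\theta}$ for every $\theta\in\R$,
$$
(W_n,M^{(n)})\Rightarrow(W,M^F(W)),\qquad\mbox{where }M^F_t=\big(\E_0[F^q|\mathcal G_t]\big)^{1/q}.
$$
In particular, the terminal values converge to $F(W)$.
\end{enumerate}
\end{theorem}

Part (i) applies to every sequence of e-variables, since $[0,\infty]$ is compact and convergent subsequences therefore exist. Part (ii) shows that nothing is lost by restricting attention to betting.

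The following heuristic explains the exponent. A null probability can imitate data of variance $s^2$ and give them a predictable drift $u_t$. It restores the mean by a rare jump in the opposite direction, paid for with the unused variance. Such jumps must arrive at rate $u_t^2/r$, where $r=\kappa(\rho-1)$. On the event that no jump occurs, the likelihood of the path is
$$
D=\exp\left(\int_0^1u_t\d w(t)-\frac{q'}2\int_0^1u_t^2\d t\right),\qquad q'=1+\frac2r.
$$
Now $D^{q'}$ is a stochastic exponential, and stochastic exponentials approximate every probability density. The null hypothesis thus behaves like the positive part of the unit sphere of $L^{q'}$, and $q'$ is the exponent conjugate to $q$.

\begin{remark}[Averaging is wasteful]
A constant bet has limit $L_\gamma^{1/q}$ for some $\gamma$, up to the parameter $\eta$. An average of such e-processes with weights $\pi_j$ has limit $\sum_j\pi_jL_{\gamma_j}^{1/q}$. Theorem \ref{th:main}(ii) allows $(\sum_j\pi_jL_{\gamma_j})^{1/q}$. When $q>1$ and at least two different bets are used, the latter is strictly larger almost surely.
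\end{remark}

\begin{remark}[Unimodality]
For one data point, \citet{FJW} obtain the same precise e-variable for $H$ and $H_{\rm U}$. With many data points unimodality does help, and it removes exactly one quarter of $q-1$.
\end{remark}

\section{Testing the null hypotheses}\label{sec:tests}

\subsection{Sequential boundaries}

We first apply Theorem \ref{th:main} to indicator functions.

\begin{theorem}\label{th:boundary}
\begin{enumerate}[(i)]
\item Let $(P,s)$ be regular for $\cH$, and let $O\subseteq C[0,1]$ be open. If level-$\alpha$ tests $\varphi_n$ for $\cH(\mu,\sigma)$ satisfy $\E^{P_{n,0}}[(1-\varphi_n)\id_{\{W_n\in O\}}]\to0$, then $\W_0(O)\le\alpha^q$.
\item Let $(P,s)$ be arbitrary, and let $b$ be continuous and positive on $[0,1]$, with $\W_0(|w(t)|\ge b(t)\mbox{ for some }t)<\alpha^q$. There are test supermartingales $M^{(n)}$ for $\cH(\mu,\sigma)$ such that, for each $\theta$ and with $P_{n,\theta}$-probability tending to $1$, we have $M^{(n)}_k>1/\alpha$ at every $k$ with $|W_n(k/n)|\ge b(k/n)$.
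\end{enumerate}
\end{theorem}

For instance, the normal mixture boundary of \citet{R70} can be used in the form $b(t)^2=(t+t_*)\{\log(1+t/t_*)+2q\log(1/\alpha)\}$, for any $t_*>0$.

\subsection{Constructing e-processes}\label{sec:construct}

We next give an explicit construction that uses neither $P$ nor $s$. A \emph{target of level $\alpha$} is a family $(\varphi_q)_{q\ge1}$ of Borel functions from $\R$ to $[0,1]$ such that $\E[\varphi_q(Z)^q]=\alpha^q$ and $q\mapsto\varphi_q(Z)$ is continuous in probability. We smooth it by setting
\begin{equation}\label{eq:g}
g_{q,\eta}(y)=\eta+(1-\eta)\alpha^{-q}\,\E\Big[\varphi_q\big(\sqrt{1-\eta^2}\,y+\eta Z\big)^q\Big].
\end{equation}
Then $\E[g_{q,\eta}(Z)]=1$. To test a candidate mean $m$, the tester proceeds in two steps.
\begin{enumerate}[(a)]
\item Make no bets on the first $\lfloor\sqrt n\rfloor$ data points. Let $\hat s^2$ be their empirical variance, projected onto $[\sigma^2/n,\sigma^2]$, and let $\hat q=1+\kappa_\eta(\sigma^2/\hat s^2-1)/2$.
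\item Apply \eqref{eq:M} to the remaining data points, with $(m,\hat s,\hat q)$ in place of $(\mu,s,q_\eta)$ and with $f(w)=g_{\hat q,\eta}(w(1))$.
\end{enumerate}
Denote the resulting process by $M^\eta(m)$.

\begin{proposition}\label{prop:adapt}
The process $M^\eta(m)$ is a test supermartingale for $\cH(m,\sigma)$, and for $\cH^\le(m,\sigma)$ if each $\varphi_q$ is increasing. For all $(P,s)$, $\theta$ and $K$,
$$
\sup_{m:\,|m-\bar X_n|\le K/\sqrt n}\Big|M^\eta_n(m)-g_{q_\eta,\eta}\big(\sqrt n(\bar X_n-m)/s\big)^{1/q_\eta}\Big|\to0
$$
in $P_{n,\theta}$-probability.
\end{proposition}

\subsection{The power envelope}

Fix $\theta>0$. Let $\varphi^*_1(y)=\id_{\{y>z(\alpha)\}}$, and for $q>1$ let
$$
\varphi^*_q(y)=\min\left\{1,\exp\left(\frac{\theta(y-c)}{q-1}\right)\right\},
$$
where $c$ is the unique solution of $\E[\varphi_q^*(Z)^q]=\alpha^q$. Define $\beta_q(\theta)=\E[\varphi^*_q(Z+\theta)]$.

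\begin{theorem}\label{th:power}
\begin{enumerate}[(i)]
\item If $(P,s)$ is regular for $\cH$, then all level-$\alpha$ tests $\varphi_n$ for $\cH(\mu,\sigma)$ or $\cH^\le(\mu,\sigma)$ satisfy $\limsup_n\E^{P_{n,\theta}}[\varphi_n]\le\beta_q(\theta)$.
\item The family $(\varphi_q^*)$ is a target. The resulting tests $\min\{1,\alpha M_n^\eta(\mu)\}$ have level $\alpha$ for $\cH^\le(\mu,\sigma)$, and for every $(P,s)$,
$$
\lim_{\eta\downarrow0}\lim_{n\to\infty}\E^{P_{n,\theta}}\big[\min\{1,\alpha M_n^\eta(\mu)\}\big]=\beta_q(\theta).
$$
\end{enumerate}
\end{theorem}

For $q>1$ the optimal test is randomized even in the limit. The target $\id_{\{y>z(\alpha^q)\}}$ avoids this, and it gives the power $\Phi(\theta-z(\alpha^q))$ for all $\theta$ at once.

For comparison, consider the e-variable $(X_i-\mu)_+^2/\sigma^2$. Its expectation under $P_{n,\theta}$ tends to $\E[(\epsilon_1)_+^2]/\rho<1$. Any e-process that bets on it is therefore a supermartingale under the alternative for large $n$, and has power at most $\alpha$.

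\subsection{Confidence intervals}

We say that intervals $I_n$ have \emph{radius at most $c$} at $(P,s)$ if
$$
P_{n,0}\Big(I_n\subseteq\big[\bar X_n-cs/\sqrt n,\ \bar X_n+cs/\sqrt n\big]\Big)\to1.
$$
This is the in-probability version of the efficiency criterion of \citet{RM26}. Construct $M^\eta(m)$ from the target $\id_{\{|y|>z(\tilde\alpha^q/2)\}}$ of level $\tilde\alpha=(1-\eta)^4\alpha$. Let $I_n^\eta$ be the smallest closed interval centered at $\bar X_n$ that contains every $m$ with
\begin{equation}\label{eq:CI}
(1-\eta)M_n^\eta(m)+\eta\,n(\bar X_n-m)^2/\sigma^2<1/\alpha.
\end{equation}

\begin{theorem}\label{th:CI}
\begin{enumerate}[(i)]
\item If $(P,s)$ is regular for $\cH$, and intervals valid for $\cH$ have radius at most $c$ at $(P,s)$, then $c\ge z(\alpha^q/2)$.
\item The intervals $I_n^\eta$ are valid for $\cH$. At every $(P,s)$ they have radius at most $c_\eta$, where $c_\eta\to z(\alpha^q/2)$ as $\eta\downarrow0$.
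\end{enumerate}
\end{theorem}

In Theorems \ref{th:power} and \ref{th:CI}, validity holds for every $\eta$. For a given $(P,s)$, a sufficiently slow choice $\eta_n\downarrow0$ attains the bounds in a single limit.

\subsection{Independent data}

The null probabilities behind Theorem \ref{th:main} choose their drift by looking at the past. This is not possible for independent data, and the optimal constant changes. Let $c_*(\rho)$ be the unique $c>0$ such that
\begin{equation}\label{eq:cstar}
\sup_{\lambda\ge0}\ e^{-\lambda}\,\p\Big(\big|Z+\sqrt{\lambda(\rho-1)}\big|>c\Big)=\alpha.
\end{equation}

\begin{theorem}\label{th:ind}
Let $\cH=H$, so that $q=(1+\rho)/2$.
\begin{enumerate}[(i)]
\item Suppose that $I_n$ covers the mean with probability at least $1-\alpha$ for all iid data with variance at most $\sigma^2$. If the radius is at most $c$ at a regular $(P,s)$, then $c\ge c_*(\rho)$.
\item For each $\eta\in(0,1/2)$ there are intervals that have coverage at least $1-\alpha$ for all $n$ and all independent data with a common mean and variances at most $\sigma^2$. At every $(P,s)$ they have radius at most $c'_\eta$, where $c'_\eta\to c_*(\rho)$ as $\eta\downarrow0$.
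\item For $\rho>1$ we have $z(\alpha/2)\le c_*(\rho)<z(\alpha^q/2)$. The first inequality is an equality if and only if
$$
\rho\le1+\frac{\alpha}{z(\alpha/2)\,\Phi'(z(\alpha/2))}.
$$
\end{enumerate}
\end{theorem}

Every product of conditional e-variables for $H$ is subject to Theorem \ref{th:CI}(i). Betting of this kind is therefore strictly suboptimal for independent data when $s<\sigma$. For bounded data there is no such gap, by \citet{MR26}.

\subsection{An unbounded horizon}

The exponent $q$ multiplies $\log(1/\alpha)$, which suggests that it is negligible next to $\log\log t$. The next result confirms this. Here the hypothesis $H$ is taken with $n=\infty$.

\begin{theorem}\label{th:LIL}
There are statistics $r_t=r_t(X_1,\dots,X_t)\in[0,\infty]$, depending only on $\alpha$ and $\sigma$, such that
$$
Q\big(|\bar X_t-\mu|\le r_t\mbox{ for all }t\ge1\big)\ge1-\alpha\quad\mbox{for all $\mu\in\R$ and }Q\in H(\mu,\sigma),
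$$
and, for every stationary ergodic sequence with variance $s^2\in(0,\sigma^2]$,
$$
\limsup_{t\to\infty}\frac{r_t}{s\sqrt{2\log\log t/t}}\le1\quad\mbox{almost surely}.
$$
\end{theorem}

The constant cannot be improved. For iid data, the theorem of \citet{HW41} forces this $\limsup$ to be at least $1$ on the event of coverage. The formula for $r_t$ is \eqref{eq:rt}. It combines truncation with an empirical Bernstein bound in the style of \citet{FGL15} and \citet{HRMS21}. The additional idea is to control the truncation bias through the observed number of truncations, which needs no union bound over time.

\section{A numerical comparison}\label{sec:num}

Table \ref{tab:1} evaluates the optimal radii at $\alpha=0.05$. The last row is the limiting radius $\sqrt{2\rho\log(2/\alpha)}$ of the interval of \citet{C12}. That interval is centered at an M-estimator and has a deterministic width, which cannot adapt to $s$. When the bound on the standard deviation is twice the true value, the optimal interval for $H$ is $36\%$ shorter than Catoni's and $76\%$ longer than the t-interval.

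\begin{table}[ht]
\caption{Limiting radii of $95\%$ intervals, in units of $s/\sqrt n$, where $\rho=\sigma^2/s^2$.}
\label{tab:1}
\centering
\begin{tabular}{lccccc}
\toprule
Validity required under & $q$ & $\rho=1$ & $\rho=2$ & $\rho=4$ & $\rho=9$\\
\midrule
$H$ & $(1+\rho)/2$ & 1.96 & 2.54 & 3.45 & 5.12\\
$H_{\rm U}$ & $(5+3\rho)/8$ & 1.96 & 2.40 & 3.13 & 4.52\\
$H_{\rm S}$ or $H_{\rm US}$ & $1$ & 1.96 & 1.96 & 1.96 & 1.96\\
$H$, independent data only & -- & 1.96 & 2.12 & 2.88 & 4.33\\
\midrule
Catoni's interval & -- & 2.72 & 3.84 & 5.43 & 8.15\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

With a known moment of order above two, finite-sample validity is asymptotically free. With a variance bound alone it has a price, which we have identified exactly: e-variables must lie in the unit ball of $L^q$ instead of $L^1$. The optimal tests, intervals and boundaries follow from this fact.

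Our results have limits. Efficiency is measured at a fixed $(P,s)$, and we give no rates of convergence. The lower bounds do not cover non-Gaussian $P$ under symmetry or at $s=\sigma$, where the constraints themselves may carry extra information about the mean. Theorems \ref{th:CI} and \ref{th:ind} concern intervals that concentrate around the sample mean; other intervals are constrained through Theorems \ref{th:main} and \ref{th:power}. For a vector mean under a covariance bound, the unused variance depends on the direction, and we do not expect a single exponent to describe the limit.

\section{Proofs of all results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $Y=a(X-\mu)$. Under $\cH(\mu,\sigma)$ we have $\E[Y]=0$ and $\E[Y^2]\le a^2\sigma^2$. The claim for $H$ follows from $\E[(1+Y/2)^2]\le1+a^2\sigma^2/4$. Under symmetry, the clipped version of $Y$ has mean $0$.

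For $H_{\rm U}$, put $c=\eta/48$ and $p(y)=1+y+\kappa_\eta y^2/4$. This polynomial is positive and increasing on $[-c,\infty)$. Since $\E[p(Y)]\le1+\kappa_\eta a^2\sigma^2/4$, it suffices to show that
\begin{equation}\label{eq:tail}
\E[p(Y)\id_{\{Y<-c\}}]\ge0.
\end{equation}
A mode lies within $\sqrt3$ standard deviations of the mean; see \citet{JR51}. So the mode of $Y$ is at least $-\sqrt3|a|\sigma\ge-c$, and $Y$ has an increasing density on $(-\infty,-c)$. The law of $Y$ on this half-line is therefore a mixture of Lebesgue measures on intervals $(-y,-c)$ with $y>c$. The integral of $p$ over such an interval is $G(y)-G(c)$, where
$$
G(y)=y-\frac{y^2}2+\frac{\kappa_\eta y^3}{12}=y\Big(1-\frac y4\Big)^2+cy^3.
$$
The function $G$ is increasing on $[0,1]$, and $G(y)\ge c\ge G(c)$ for $y\ge1$. Hence $G(y)\ge G(c)$ for all $y>c$, which proves \eqref{eq:tail}.

For $a\ge0$, each $e_a$ is increasing. Shifting $X$ upwards until its mean is $\mu$ preserves its shape and variance, and this gives the last statement.
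\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
(i) Write $\Delta=\Delta(x)\le1$, and let $\ell$ attain the minimum. Then $\max_i|x_i|\le\Delta$, $1/n\le\Delta$ and $\sum_ix_i^2\le2$. Consequently,
\begin{equation}\label{eq:rem}
\sum_{i\le n}\big(|x_i|^3+|x_i|/n+n^{-2}\big)\le4\Delta.
\end{equation}

Let $\gamma_i=\Gamma((i-1)/n,w)$, where on each $[t_{j-1},t_j)$ the functional $\Gamma$ is a function of $(t,w(t))$ that is bounded by $K$ and $K$-Lipschitz in each variable. This function may depend on $w(t_1),\dots,w(t_{j-1})$. We claim that
\begin{equation}\label{eq:qv}
\bigg|\sum_{i\le k}\gamma_i\Big(x_i^2-\frac1n\Big)\bigg|\le(5+2d)K\Delta.
\end{equation}
Cut $[0,1)$ at the $t_j$ and at the multiples of $1/\ell$, and group the indices $i$ by the piece containing $(i-1)/n$. There are at most $\ell+d$ groups, and within each group $\gamma_i$ varies by at most $K\Delta$. Replacing $\gamma_i$ by the first value in its group changes the sum by at most $3K\Delta$. After this replacement, each group contributes at most $2K\Delta/\ell$. This proves \eqref{eq:qv}. The choice $\gamma_i=h_i^2$ bounds the first term in the lemma.

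The function $G_j$ solves the backward heat equation in its last two arguments $(t,y)$. So $U=\log G_j$ satisfies $U_t+(U_{yy}+U_y^2)/2=0$. Its derivatives $U_t$, $U_y$ and $U_{yy}$ are bounded and Lipschitz. If $[(i-1)/n,i/n]\subseteq[t_{j-1},t_j]$, Taylor's formula gives
$$
\log\frac{N_{i/n}(w)}{N_{(i-1)/n}(w)}=h_ix_i-\frac{h_i^2}{2n}+\frac{U_{yy}}2\Big(x_i^2-\frac1n\Big)+O\big(|x_i|^3+|x_i|/n+n^{-2}\big),
$$
with $U_{yy}$ evaluated at the start of the step. There are fewer than $d$ other steps. On each of them every term in this display is $O(\Delta)$, because $t\mapsto\log N_t(w)$ is continuous and piecewise Lipschitz in $(t,w(t))$. Summing over $i$, and using \eqref{eq:rem} and \eqref{eq:qv}, bounds the second term.

(ii) Let $B_n$ be the interpolated path of $(\epsilon_i/\sqrt n)$. The laws of $B_n$ are tight by Donsker's theorem, and $\max_k|\sum_{i\le k}\epsilon_i^2-k|/n\to0$ by the strong law. We have
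$$
\sum_{i\le k}x_i^2=\frac{\lambda^2}n\sum_{i\le k}\epsilon_i^2+\frac{2\lambda\theta B_n(k/n)}n+\frac{k\theta^2}{n^2}.
$$
So for fixed $\ell$, the first term in $\Delta(x)$ tends to $0$ in probability, uniformly in $(\lambda,\theta)$. The second term is at most $1+\delta_n$ times that of $B_n$, plus $K/\ell$. Let $n\to\infty$ and then $\ell\to\infty$, and use tightness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bet}]
The bets are predictable, so Proposition \ref{prop:one} applies conditionally and gives the supermartingale property. If $\Delta(x)$ is small enough, then $|a_i(X_i-\mu)|=|h_ix_i|/q_\eta$ and $|a_i|\sigma=|h_i|\sqrt{\rho/n}/q_\eta$ are small enough for \eqref{eq:expand} to hold. Therefore
\begin{align*}
q_\eta\log e_{a_i}(X_i-\mu)&=h_ix_i-\frac{h_i^2}{4q_\eta}\Big((2-\kappa_\eta)x_i^2+\frac{\kappa_\eta\rho}n\Big)+O(|x_i|^3+n^{-2})\\
&=h_ix_i-\frac{h_i^2}{2n}-\frac{2-\kappa_\eta}{4q_\eta}\,h_i^2\Big(x_i^2-\frac1n\Big)+O(|x_i|^3+n^{-2}).
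\end{align*}
The second line uses $2-\kappa_\eta+\kappa_\eta\rho=2q_\eta$. Sum over $i\le k$, and apply Lemma \ref{lem:ito}(i) and \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
We use Fatou's lemma in the form $\E[\xi]\le\liminf_n\E[\xi_n]$ for $[0,\infty]$-valued $\xi_n\Rightarrow\xi$.

If $q=1$, regularity means that $P$ is Gaussian. Then $P_{n,0}\in\cH(\mu,\sigma)$, and hence $\E^{P_{n,\theta}}[E_n/L_\theta(W_n)]\le1$. In the limit, $\E_0[F]=\E_\theta[F/L_\theta]\le1$.

Assume now $q>1$. Then $\rho>1$, and either $\cH=H$, or $\cH=H_{\rm U}$ and $P$ is log-concave. We work with $x_i=(X_i-\mu)/(s\sqrt n)$. The null hypothesis requires conditional mean $0$ and conditional variance at most $\rho/n$. Fix $r\in(0,\kappa(\rho-1))$, and define the conjugate exponents $q_r=1+r/2$ and $q_r'=1+2/r$.

\emph{Step 1: truncation.} Choose $\delta_n\to0$ so slowly that
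$$
\delta_n^{-2}\,\E\big[\epsilon_1^2\id_{\{|\epsilon_1|>\delta_n\sqrt n\}}\big]\to0.
$$
Then both $n\p(|\epsilon_1|>\delta_n\sqrt n)$ and $\sqrt n\,\E[|\epsilon_1|\id_{\{|\epsilon_1|>\delta_n\sqrt n\}}]$ tend to $0$. Let $\nu_n$ be the law of $\epsilon_1/\sqrt n+\theta/n$ given $|\epsilon_1|\le\delta_n\sqrt n$. Its mean $m_n$ and variance $v_n$ satisfy $nm_n\to\theta$ and $nv_n\to1$, and $|x-m_n|\le2\delta_n$ on its support. The total variation distance between $\nu_n^{\otimes n}$ and the law of $(x_1,\dots,x_n)$ under $P_{n,\theta}$ tends to $0$. So $(W_n,E_n)$ has the same limit under $\nu_n^{\otimes n}$, and $\Delta(x)\to0$ in probability under it.

\emph{Step 2: one null distribution for each drift.} Fix $K$ and let $|u|\le K$. All estimates in this step are uniform in $u$. Put
$$
b(u)=\frac{u/n-m_n}{v_n}=u-\theta+o(1),\qquad\nu_{n,u}(\mathrm dx)=\big(1+b(u)(x-m_n)\big)\,\nu_n(\mathrm dx).
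$$
For large $n$, $\nu_{n,u}$ is a probability measure with mean $u/n$ and second moment $(1+o(1))/n$. If $P$ is log-concave, so is $\nu_{n,u}$, because restriction to an interval and multiplication by a positive affine function preserve log-concavity.

Let $R_{n,0}=\nu_{n,0}$. For $u\ne0$, put
$$
p(u)=\frac{u^2}{rn},\qquad y=-\frac{(1-p(u))\,r}u,\qquad R_{n,u}=(1-p(u))\,\nu_{n,u}+p(u)\,\Lambda,
$$
where $\Lambda$ is a probability measure with mean $y$, chosen below. Then $R_{n,u}$ has mean $0$, and $p(u)y^2\le r/n$.

For $H$, take $\Lambda$ to be the point mass at $y$. For $H_{\rm U}$, let $x_*$ be the smallest mode of $\nu_{n,u}$, and take $\Lambda$ uniform on the interval with endpoints $x_*$ and $2y-x_*$. Then $R_{n,u}$ is unimodal with mode $x_*$. Since $x_*\to0$ and $|y|\ge r/(2K)$ for large $n$, the second moment of $\Lambda$ is $y^2+(y-x_*)^2/3=(4/3+o(1))y^2$.

In both cases, the variance of $R_{n,u}$ is at most $(1+r/\kappa+o(1))/n$. This is less than $\rho/n$ for large $n$.

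\emph{Step 3: the likelihood ratio.} Let $u_i$ be a Borel function of $x_1,\dots,x_{i-1}$ with $|u_i|\le K$. Let $R_n$ be the law under which $x_i$ has conditional distribution $R_{n,u_i}$. By Step 2, $R_n$ belongs to the null hypothesis for large $n$. Discarding the components $\Lambda$ gives
\begin{equation}\label{eq:dom}
1\ge\E^{R_n}[E_n]\ge\E^{\nu_n^{\otimes n}}[E_nD_n],\qquad D_n=\prod_{i\le n}\big(1-p(u_i)\big)\big(1+b(u_i)(x_i-m_n)\big),
\end{equation}
where $p(0)=0$. Under $\nu_n^{\otimes n}$, the sums
$$
\sum_i\big(b(u_i)-u_i+\theta\big)(x_i-m_n)\quad\mbox{and}\quad\sum_ib(u_i)^2\big((x_i-m_n)^2-v_n\big)
$$
are martingales with variances $o(1)$ and $O(\delta_n^2)$. Also, $\sum_i|x_i-m_n|^3$ has mean $O(\delta_n)$. Expanding the logarithms in $D_n$, we obtain
\begin{align}
\log D_n&=\sum_{i\le n}\left((u_i-\theta)\Big(x_i-\frac\theta n\Big)-\frac{(u_i-\theta)^2}{2n}-\frac{u_i^2}{rn}\right)+o_{\p}(1)\notag\\
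&=\sum_{i\le n}\left(u_ix_i-\frac{q_r'u_i^2}{2n}\right)-\log L_\theta(W_n)+o_{\p}(1).\label{eq:D}
\end{align}

\emph{Step 4: duality.} Take $f\in\cC$ with $\E_0[f]=1$, and choose $u_i=h_i/q_r'$. By \eqref{eq:D} and Lemma \ref{lem:ito}(i),
$$
\log D_n=\frac1{q_r'}\log f(W_n)-\log L_\theta(W_n)+o_{\p}(1).
$$
Fatou's lemma and \eqref{eq:dom} give $\E[E\,f(W)^{1/q_r'}/L_\theta(W)]\le1$. Since $W$ has law $\W_\theta$, this says that
\begin{equation}\label{eq:dual}
\E_0\big[Ff^{1/q_r'}\big]\le1.
\end{equation}

The class $\cC$ is dense in the nonnegative cone of $L^1(\W_0)$: condition on the values of the path on a dyadic grid, then truncate, smooth, and add a small constant. Passing to almost surely convergent subsequences and using Fatou's lemma, we see that \eqref{eq:dual} holds for every probability density $f$. Unless $F=0$ almost surely, we may take $f$ proportional to $\min\{F,J\}^{q_r}$, which yields $\|\min\{F,J\}\|_{q_r}\le1$. Let $r\uparrow\kappa(\rho-1)$ and then $J\to\infty$.
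\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
By the density just noted, there are $f_j\in\cC$ with $\E_0[f_j]\le1$ and $f_j\to F^q$ in $L^1(\W_0)$. Let $\eta_j\downarrow0$, and put $M^j_t=(\E_0[f_j|\mathcal G_t])^{1/q_{\eta_j}}$. By Doob's maximal inequality, $\sup_t|M^j_t-M^F_t|\to0$ in $\W_0$-probability. By absolute continuity, the same holds in $\W_\theta$-probability for every $\theta$.

Let $M^{n,j}$ be the process \eqref{eq:M} built from $f_j$ and $\eta_j$. The map $w\mapsto M^j(w)$ is continuous from $C[0,1]$ to itself. Donsker's theorem and Lemmas \ref{lem:ito}(ii) and \ref{lem:bet} show that, whenever $\theta_n\to\theta$, the law of $(W_n,M^{n,j})$ under $P_{n,\theta_n}$ converges to that of $(W,M^j(W))$ under $\W_\theta$. The convergence in the Prokhorov metric is therefore uniform over $|\theta|\le j$. Choose $j(n)\to\infty$ so slowly that this distance tends to $0$ along $j=j(n)$, and set $M^{(n)}=M^{n,j(n)}$.
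\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}]
(i) Along a subsequence, $(W_n,\varphi_n)\Rightarrow(W,\varphi)$. The map $(w,x)\mapsto(1-x)\id_O(w)$ is nonnegative and lower semicontinuous, so $\varphi=1$ almost surely on $\{W\in O\}$. Theorem \ref{th:main}(i), applied to $\varphi_n/\alpha$, gives $\|\id_O\|_q\le\alpha$.

(ii) Let $A$ be the crossing event, and let $\pi=\W_0(A)\in(0,\alpha^q)$. Apply Theorem \ref{th:main}(ii) to $F=\pi^{-1/q}\id_A$. Almost surely, $M^F_t=\pi^{-1/q}>1/\alpha$ at every $t$ with $|w(t)|\ge b(t)$. So the closed set
$$
\{(w,M):|w(t)|\ge b(t)\mbox{ and }M_t\le1/\alpha\mbox{ for some }t\}
$$
has probability $0$ in the limit. The portmanteau theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adapt}]
The function $g_{q,\eta}$ is at least $\eta$. It and its derivatives are bounded, locally uniformly in $q$, because it is a Gaussian convolution of a bounded function. It is jointly continuous in $(q,y)$ by the continuity of the target. It is increasing if $\varphi_q$ is, and then $h\ge0$. The first statement now follows from Lemma \ref{lem:bet}, applied conditionally on the first $k=\lfloor\sqrt n\rfloor$ data points.

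Under $P_{n,\theta}$, we have $\hat s\to s$ and $\hat q\to q_\eta$ in probability. With $n'=n-k$, the standardized data in step (b) are
$$
x_i=\frac{X_{k+i}-m}{\hat s\sqrt{n'}}=\frac s{\hat s}\,\frac{\epsilon_{k+i}}{\sqrt{n'}}+\frac{\theta'}{n'},\qquad\theta'=\frac{\sqrt{n'}}{\hat s}\Big(\mu-m+\frac{s\theta}{\sqrt n}\Big).
$$
Uniformly over $|m-\bar X_n|\le K/\sqrt n$, the quantity $\theta'$ is bounded in probability, and $\sum_ix_i=\sqrt n(\bar X_n-m)/s+o_{\p}(1)$. By Lemma \ref{lem:ito}(ii), $\Delta(x)\to0$ uniformly in probability. Lemma \ref{lem:bet} then gives $\hat q\log M^\eta_n(m)=\log g_{\hat q,\eta}(\sum_ix_i)+o_{\p}(1)$, again uniformly. The joint continuity of $g_{q,\eta}(y)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
(i) Take a subsequence along which the power tends to its $\limsup$ and $(W_n,\varphi_n)\Rightarrow(W,\varphi)$. Let $\bar\varphi(w)=\E[\varphi|W=w]$. The limiting power is $\E_0[\bar\varphi L_\theta]$, and $\E_0[\bar\varphi^q]\le\alpha^q$ by Theorem \ref{th:main}(i).

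Put $\lambda=\exp(\theta c-\theta^2/2)$, with $c=z(\alpha)$ if $q=1$. For each $w$, the concave function $x\mapsto xL_\theta(w)-\lambda x^q/q$ is maximized over $[0,1]$ at $x=\varphi^*_q(w(1))$. Taking expectations,
$$
\E_0[\bar\varphi L_\theta]\le\beta_q(\theta)+\frac\lambda q\big(\E_0[\bar\varphi^q]-\alpha^q\big)\le\beta_q(\theta).
$$

(ii) The equation for $c$ is continuous in $(c,q)$ and strictly monotone in $c$, so $c$ is continuous in $q>1$. Moreover, $0\le\alpha^q-\p(Z>c)\le(q-1)/\theta$, so $c\to z(\alpha)$ as $q\downarrow1$. Hence $(\varphi_q^*)$ is a target, and its members are increasing.

By Proposition \ref{prop:adapt}, the tests have level $\alpha$, and their power converges to $\E[\min\{1,\alpha g_{q_\eta,\eta}(Z+\theta)^{1/q_\eta}\}]$. The smoothing in \eqref{eq:g} is the Ornstein--Uhlenbeck operator. It is a contraction on $L^1$ of the Gaussian measure, and it converges strongly to the identity as $\eta\downarrow0$. So $\alpha g_{q_\eta,\eta}(Z)^{1/q_\eta}\to\varphi_q^*(Z)$ in probability. The same holds with $Z+\theta$ in place of $Z$, by absolute continuity. Bounded convergence finishes the proof.
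\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CI}]
(i) Apply Theorem \ref{th:boundary}(i) to $\varphi_n=\id_{\{\mu\notin I_n\}}$ and $O=\{w:|w(1)|>c\}$. This gives $\p(|Z|>c)\le\alpha^q$.

(ii) Under $\cH(m,\sigma)$, the variables $X_i-m$ are orthogonal, so $n(\bar X_n-m)^2/\sigma^2$ is an e-variable. Hence so is the left side of \eqref{eq:CI}, and validity follows from Markov's inequality.

Every solution of \eqref{eq:CI} satisfies $|m-\bar X_n|\le\sigma/\sqrt{\eta\alpha n}$, so Proposition \ref{prop:adapt} applies to it. Let
$$
c_\eta=\frac{z(\tilde\alpha^{q_\eta}/2)+\eta z(\eta)}{\sqrt{1-\eta^2}},
$$
which tends to $z(\alpha^q/2)$. For $|y|\ge c_\eta$, the expectation in \eqref{eq:g} is at least $1-\eta$. Therefore
$$
(1-\eta)\,g_{q_\eta,\eta}(y)^{1/q_\eta}\ge\frac{(1-\eta)^3}{\tilde\alpha}=\frac1{(1-\eta)\alpha}>\frac1\alpha.
$$
With probability tending to $1$, no $m$ with $\sqrt n|\bar X_n-m|/s\ge c_\eta$ satisfies \eqref{eq:CI}.
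\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ind}]
Let $A(c,\rho)$ be the left side of \eqref{eq:cstar}. Because of the factor $e^{-\lambda}$, the supremum is attained and $A$ is continuous. It decreases strictly in $c\ge0$, from $1$ to $0$. So $c_*$ is well defined, and it is jointly continuous in $\rho\ge1$ and the level $\alpha$. For $\rho>1$,
$$
A(c,\rho)=\sup_{u\in\R}e^{-u^2/(\rho-1)}\,\p(|Z+u|>c).
$$

(i) If $\rho=1$, then $P$ is Gaussian, and coverage under $P_{n,0}$ gives $c\ge z(\alpha/2)=c_*(1)$. If $\rho>1$, use Steps 1--3 in the proof of Theorem \ref{th:main}(i), with $\theta=0$ and a constant $u_i=u$. The probability $R_n$ is then iid, so \eqref{eq:dom} holds for $E_n=\id_{\{\mu\notin I_n\}}/\alpha$. With \eqref{eq:D}, Fatou's lemma gives
$$
\alpha\ge\E\big[\id_{\{|Z|>c\}}e^{uZ-u^2/2-u^2/r}\big]=e^{-u^2/r}\,\p(|Z+u|>c).
$$
Letting $r\uparrow\rho-1$ yields $A(c,\rho)\le\alpha$.

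(ii) Let $\alpha_\eta=(1-2\eta)\alpha$. For $v\in(0,\sigma^2]$, put $C(v)=\sqrt v\,c_*(\sigma^2/v)$, with $c_*$ computed at level $\alpha_\eta$. Put $C(0)=\sigma\sqrt{\log(1/\alpha_\eta)}$. The probability $\p(|m+\sqrt vZ|>c)$ increases with $|m|$, so
\begin{equation}\label{eq:C}
e^{-\lambda}\,\p\big(|m+\sqrt vZ|>C(v)\big)\le\alpha_\eta\quad\mbox{whenever $\lambda\ge0$ and }m^2\le\lambda(\sigma^2-v).
\end{equation}
Let $\hat v=n^{-1}\sum_i(X_i-\bar X_n)^2$ and $K=\sigma/\sqrt{\eta\alpha}$, and define
$$
B=\eta+\sup\big\{C(v):v\in[0,\sigma^2],\ |v-\min\{\hat v,\sigma^2\}|\le\eta\big\}.
$$
Let $\mathcal A_\delta$ be the event $\max_i|X_i-\bar X_n|\le\delta\sqrt n$. Our interval is $\bar X_n\pm\min\{B,K\}/\sqrt n$ if $n\ge n_0$ and $\mathcal A_\delta$ occurs, and $\bar X_n\pm K/\sqrt n$ otherwise. The constants $\delta$ and $n_0$ are chosen below.

Under $P_{n,0}$, the probability of $\mathcal A_\delta$ tends to $1$, and $\hat v\to s^2$. So the radius is at most $c'_\eta=(\eta+\sup_{|v-s^2|\le2\eta}C(v))/s$. By continuity of $c_*$, this tends to $c_*(\rho)$.

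For validity, let $\mu$ be the common mean, $y_i=(X_i-\mu)/\sqrt n$ and $S=\sum_iy_i$. Chebyshev's inequality gives $Q(|S|>K)\le\eta\alpha$. It remains to find $\delta$ and $n_0$, depending only on $(\eta,\alpha,\sigma)$, such that
\begin{equation}\label{eq:goal}
Q\big(\mathcal A_\delta\cap\{B<|S|\le K\}\big)\le(1-\eta)\alpha
\end{equation}
for all $n\ge n_0$ and all independent laws $Q$ under consideration.

Suppose that there are none. Then \eqref{eq:goal} fails along a sequence $(\delta,n,Q)$ with $\delta\to0$ and $\delta^2n\to\infty$. Far along this sequence, the event in \eqref{eq:goal} is contained in $\bigcap_iT_i$, where $T_i=\{|y_i|\le2\delta\}$. Put $p_i=Q(T_i^c)$. Then $\max_ip_i\le\sigma^2/(4\delta^2n)\to0$. Since $Q(\bigcap_iT_i)\le\exp(-\sum_ip_i)$, the sums $\sum_ip_i$ are bounded. As $\E[y_i]=0$, the Cauchy--Schwarz inequality gives
$$
\sum_i\big|\E[y_i\id_{T_i}]\big|=\sum_i\big|\E[y_i\id_{T_i^c}]\big|\le\Big(\sum_ip_i\Big)^{1/2}\Big(\sigma^2-\sum_i\E[y_i^2\id_{T_i}]\Big)^{1/2}.
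$$
So along a subsequence,
$$
\sum_ip_i\to\lambda,\qquad\sum_i\E[y_i|T_i]\to m,\qquad\sum_i\E[y_i^2|T_i]\to v,
$$
with $v\le\sigma^2$ and $m^2\le\lambda(\sigma^2-v)$. Also, $\sum_i(\E[y_i|T_i])^2=O(\delta)$.

Given $\bigcap_iT_i$, the $y_i$ are independent and bounded by $2\delta$. By Lindeberg's theorem, $S\Rightarrow m+\sqrt vZ$. The variance of $\sum_iy_i^2$ is $O(\delta^2)$, so $\hat v=\sum_iy_i^2-S^2/n\to v$ in probability. Thus $B\ge C(v)+\eta$ with conditional probability tending to $1$. The $\limsup$ of the left side of \eqref{eq:goal} is then at most
$$
e^{-\lambda}\,\p\big(|m+\sqrt vZ|\ge C(v)+\eta\big)\le(1-2\eta)\alpha,
$$
by \eqref{eq:C}. This is a contradiction.

(iii) Let $c=z(\alpha^q/2)$, $q'=1+2/(\rho-1)$ and $D=\exp(uZ-q'u^2/2)$. Then $\E[D^{q'}]=1$, and H\"older's inequality gives
$$
e^{-u^2/(\rho-1)}\,\p(|Z+u|>c)=\E[\id_{\{|Z|>c\}}D]<\p(|Z|>c)^{1/q}=\alpha.
$$
The inequality is strict because $D>0$ on $\{|Z|\le c\}$. As the supremum over $u$ is attained, $A(c,\rho)<\alpha$, and so $c_*(\rho)<c$.

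Now write $z=z(\alpha/2)$. The choice $u=0$ shows that $c_*(\rho)\ge z$, with equality if and only if $A(z,\rho)\le\alpha$. Let $\gamma=2z\Phi'(z)/\alpha$ and $m_k=\E[Z^{2k}\mid|Z|>z]$. Integration by parts and $z^{2k-2}\le m_{k-1}$ give
$$
m_k=\gamma z^{2k-2}+(2k-1)m_{k-1}\le(2k-1)(1+\gamma)m_{k-1},
$$
with equality for $k=1$. Summing the power series of $\cosh$, we get
$$
\p(|Z+u|>z)=\alpha e^{-u^2/2}\,\E\big[\cosh(uZ)\,\big|\,|Z|>z\big]\le\alpha e^{\gamma u^2/2}.
$$
The two sides agree to second order at $u=0$. Hence $A(z,\rho)\le\alpha$ if and only if $\gamma/2\le1/(\rho-1)$, which is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LIL}]
\emph{Construction.} Let $\ell_t=\log\log(t+16)$, so that $\ell_t\ge1$ and both $\ell_t$ and $t/\ell_t$ increase. Let $m_1=0$ and $m_i=\bar X_{i-1}$ for $i\ge2$. For $k\ge1$, put
$$
\lambda_k=\frac1\sigma\exp\Big(-\frac k{\log(k+2)}\Big),\qquad\pi_k=\frac1{\log_2(k+1)}-\frac1{\log_2(k+2)}.
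$$
Then $\sum_k\pi_k=1$, $\lambda_k\to0$, $\lambda_{k+1}/\lambda_k\to1$, and $\log(1/\pi_k)\sim\log k\sim\log\log(1/\lambda_k)$.

For an integer $j\ge1$, which we mostly suppress in the notation, let $\alpha_j=\alpha/(2j(j+1))$ and $b_i=(\sigma/j)\sqrt{i/\ell_i}$. Let $Y_i$ be the projection of $X_i-m_i$ onto $[-b_i,b_i]$, and let $O_i=X_i-m_i-Y_i$ be the overshoot. Define
\begin{align*}
R_t&=\inf_{k:\,\lambda_kb_t<1}\left\{\frac{\lambda_k\sum_{i\le t}Y_i^2}{2(1-\lambda_kb_t)}+\frac1{\lambda_k}\log\frac2{\alpha_j\pi_k}\right\},\\
J_t&=2\sum_{i\le t}\id_{\{O_i\ne0\}}+2\log\frac1{\alpha_j},\qquad V_t=\sum_{i\le t}\big(\sigma^2+(m_i-\bar X_t)^2\big).
\end{align*}
With the convention that division by zero gives $\infty$, set
\begin{equation}\label{eq:rt}
r_t=\inf_{j\ge1}\frac{R_t+\big|\sum_{i\le t}O_i\big|+\sqrt{J_tV_t}}{\big(t-\sqrt{tJ_t}\big)_+}.
\end{equation}

\emph{Validity.} Fix $Q\in H(\mu,\sigma)$ and $j$, and write $\E_{i-1}$ for the conditional expectation given $\cF_{i-1}$. For $c\in[0,1)$ and $y\ge-c$, differentiation shows that $\log(1+y)\ge y-y^2/(2(1-c))$. So for $\lambda=\pm\lambda_k$, the process
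$$
\prod_{i\le t}\exp\left(\lambda(Y_i-\E_{i-1}[Y_i])-\frac{\lambda^2Y_i^2}{2(1-\lambda_kb_i)}\right)
$$
is a supermartingale as long as $\lambda_kb_t<1$. By Ville's inequality and a union bound over $k$ and the sign, with probability at least $1-\alpha_j$,
$$
\Big|\sum_{i\le t}(Y_i-\E_{i-1}[Y_i])\Big|\le R_t\quad\mbox{for all }t.
$$

Let $p_i=Q(O_i\ne0|\cF_{i-1})$. Since $1-p_i(1-e^{-1})\le e^{-p_i/2}$, the process $\exp(\sum_{i\le t}(p_i/2-\id_{\{O_i\ne0\}}))$ is a supermartingale. So with probability at least $1-\alpha_j$, we have $\sum_{i\le t}p_i\le J_t$ for all $t$. As $2\sum_j\alpha_j=\alpha$, both bounds hold for all $j$ with probability at least $1-\alpha$. We work on this event.

Because $\E_{i-1}[X_i]=\mu$, we have
$$
X_i-\mu=(Y_i-\E_{i-1}[Y_i])+O_i-\E_{i-1}[O_i].
$$
Moreover, $|O_i|\le|X_i-m_i|\id_{\{O_i\ne0\}}$, and so $|\E_{i-1}[O_i]|^2\le p_i(\sigma^2+(m_i-\mu)^2)$. The Cauchy--Schwarz and Minkowski inequalities now give
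$$
t|\bar X_t-\mu|\le R_t+\Big|\sum_{i\le t}O_i\Big|+\sqrt{J_t}\Big(\sqrt{V_t}+\sqrt t\,|\bar X_t-\mu|\Big).
$$
Rearranging and minimizing over $j$ shows that $|\bar X_t-\mu|\le r_t$.

\emph{Width.} Let the data be stationary and ergodic, with mean $\mu$ and variance $s^2$, and fix $j$. All limits below hold almost surely. By the ergodic theorem, $m_i\to\mu$, $V_t/t\to\sigma^2$, and $\sum_{i\le t}Y_i^2\le\sum_{i\le t}(X_i-m_i)^2=(s^2+o(1))t$.

Put $\xi_i=|X_i-\mu|\id_{\{|X_i-\mu|>b_i/2\}}$. For large $i$ we have $|m_i-\mu|\le b_i/2$, and then
$$
|O_i|\le\xi_i\quad\mbox{and}\quad\frac{\id_{\{O_i\ne0\}}}{\ell_i}\le\frac{2\xi_i}{b_i\ell_i}=\frac{2j}\sigma\,\frac{\xi_i}{\sqrt{i\ell_i}}.
$$
Splitting the sum at $\sqrt I$ shows that $\sum_{i\le I}(i\ell_i)^{-1/2}\le C\sqrt{I/\ell_I}$ for an absolute constant $C$. Apply this with the largest $I$ such that $b_I<2|X_1-\mu|$. By stationarity,
$$
\sum_{i\ge1}\frac{\E[\xi_i]}{\sqrt{i\ell_i}}=\E\bigg[|X_1-\mu|\sum_{i:\,b_i<2|X_1-\mu|}\frac1{\sqrt{i\ell_i}}\bigg]\le\frac{2Cjs^2}\sigma<\infty.
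$$
Kronecker's lemma yields $\sum_{i\le t}|O_i|=o(\sqrt{t\ell_t})$ and $J_t=o(\ell_t)$.

Finally, choose $k=k(t)$ with $\lambda_k\sim\sqrt{2\ell_t/(s^2t)}$. Then $\log(1/\pi_k)\sim\ell_t$ and $\lambda_kb_t\to\gamma_j=\sqrt2\,\sigma/(js)$. For every $j$ with $\gamma_j<1$, we obtain
$$
\limsup_{t\to\infty}\frac{r_t}{s\sqrt{2\ell_t/t}}\le\limsup_{t\to\infty}\frac{R_t}{s\sqrt{2t\ell_t}}\le\frac12\Big(\frac1{1-\gamma_j}+1\Big).
$$
Letting $j\to\infty$ completes the proof.
\end{proof}

\end{document}
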